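\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Dynamical Chiral Symmetry Breaking in NJL Model with an Arbitrary Static Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact sum rule for the fermion propagator in a static magnetic field of arbitrary shape, direction and strength. It expresses the field-induced condensate as an integral of squares. Hence every nonzero static field strictly increases the condensate of a fermion of given mass, at every point and every temperature. In the mean field NJL model we then prove, without assuming a uniform condensate, that no static field lowers the critical temperature and that every straight flux tube, flux sheet or periodic field raises it. A periodic field with nonzero mean breaks chiral symmetry at any coupling, and we give a lower bound on $T_c$ that does not depend on the profile. The usual argument from positivity of the proper time integrand cannot give the pointwise result, because we show that this integrand can be negative. Finally, for a uniform condensate in a periodic field, we obtain the susceptibilities and the exact critical coefficients.
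\end{abstract}
\maketitle

\section{Introduction}
Strong magnetic fields occur in heavy-ion collisions and compact stars, and they change the pattern of chiral symmetry breaking \cite{review}. A constant field enhances the condensate and generates a mass at arbitrarily weak coupling, which is known as magnetic catalysis \cite{gms}. For the two flavor Nambu--Jona-Lasinio (NJL) model, Shi {\it et al.}~\cite{shi} derived the gap equation in a constant field, showed that the mass and the critical temperature increase with the field, and fitted the critical coefficients. Their exclusion of inverse catalysis rests on the explicit function $eB\coth(|q_f|eBs)$, that is, on Landau levels.

Real fields are not constant, and the extension of catalysis to inhomogeneous fields was already raised in Ref.~\cite{gms}. Later work has treated special unidirectional profiles, in planar QED \cite{dunne,raya} and in the lowest Landau level approximation \cite{sadooghi}. The profile $B\,{\rm sech}^2(x/\lambda)$ has been studied in the NJL model \cite{cao}, in lattice QCD \cite{brandt} and recently in chiral perturbation theory \cite{adhikari}. These works find local catalysis, except that near the QCD crossover the sea quarks can reduce the condensate \cite{brandt}.

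For general fields the closest result is the bound $\det\le1$ on the normalized fermion determinant in two and three dimensions, which follows from reflection positivity \cite{bfs,fry}. It does not fix the sign of the condensate, which is a mass derivative of $\ln\det$. Fry \cite{fry} bounded this derivative from above for unidirectional fields of one sign. The eigenvalue bounds of Vafa and Witten \cite{vw} hold for every gauge field, but they are neither local nor a sharp comparison with the free theory. Moreover, spin paramagnetism does not always overcome orbital diamagnetism. The paramagnetic conjecture of Ref.~\cite{hss} is false \cite{avron}, and further counterexamples are given in Ref.~\cite{erdos}. To our knowledge, the sign of the condensate induced by a general field has not been determined, even after averaging over space. In this paper we show that it is positive at every point.

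Section II states the sum rule and its consequences for the gap equation and the critical temperature. Section III treats the susceptibilities and critical coefficients. Appendix A proves the sum rule by a method that needs no knowledge of the spectrum. Appendix B derives the bounds on the critical temperature.

\section{The Gap Equation and Magnetic Catalysis}
We use the bosonized two flavor lagrangian in the normalization of Ref.~\cite{shi},
\begin{equation}
\mathcal L=\bar\psi\big(i\gamma^\mu\partial_\mu+e\gamma^\mu A_\mu Q-m_c-\sigma-i\gamma^5\vec\pi\cdot\vec\tau\big)\psi-\frac{N_c}{2G}(\sigma^2+\pi^2),\qquad Q=\diag(\tfrac23,-\tfrac13),
\end{equation}
in the mean field approximation, with $\vec\pi=0$ and zero chemical potential. Here $m_c\ge0$ is the current mass and $A_0=0$. The static field $\mathbf B(\mathbf x)$ is any smooth divergence-free field on $\mathbb R^3$ that is bounded together with its first derivatives.

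For one flavor write $\mathbf b=q_fe\mathbf B=\nabla\times\mathbf a$ and $b_\infty=\sup|\mathbf b|$. Let $\Sigma_j$ be the Pauli spin matrices. The two chiralities correspond to $\Gamma_j=\pm\Sigma_j$, and we define
\begin{equation}
D=\boldsymbol\Gamma\cdot(\nabla-i\mathbf a),\qquad H=-D^2=(-i\nabla-\mathbf a)^2-\boldsymbol\Sigma\cdot\mathbf b .
\end{equation}
The basic quantity is, for $m>0$,
\begin{equation}
\Delta(\mathbf x,m)=\tr\Big\langle\mathbf x\Big|\frac1{H+m^2}-\frac1{-\nabla^2+m^2}\Big|\mathbf x\Big\rangle.\label{delta}
\end{equation}
The trace is over two spin components, and the diagonal is defined by symmetric gauge invariant point splitting.

For a uniform mass $M=\sigma+m_c$, squaring the Dirac operator at each frequency $\omega_l=(2l+1)\pi T$ gives
\begin{equation}
-\langle\bar\psi\psi(\mathbf x)\rangle=N_cM\,[I_0(M,T)+I_B(\mathbf x;M,T)],\label{cond}
\end{equation}
\begin{equation}
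I_0=2N_f\int_{1/\Lambda^2}^\infty ds\,\theta(s)K_0(s)e^{-sM^2},\qquad
I_B=2T\sum_f\sum_{l\in\mathbb Z}\Delta_f\Big(\mathbf x,\sqrt{M^2+\omega_l^2}\Big),\label{I}
\end{equation}
where $N_f=2$, $K_0(s)=2(4\pi s)^{-3/2}$ and $\theta(s)=T\sum_le^{-s\omega_l^2}$. At $T=0$ we take $M>0$ and replace $T\sum_l$ by $\int d\omega/2\pi$. As in Ref.~\cite{shi}, the cutoff acts only on the field independent part. For a constant field
\begin{equation}
\Delta=\int_0^\infty ds\,e^{-sm^2}K_0(s)\,(bs\coth bs-1),\label{const}
\end{equation}
and Eq.~(\ref{I}) reproduces the gap equations of that paper.

Poisson summation and the Jacobi product formula give
\begin{equation}
\theta(s)=(4\pi s)^{-1/2}\prod_{k\ge1}(1-z^{2k})(1-z^{2k-1})^2,\qquad z=e^{-1/(4sT^2)},\label{theta}
\end{equation}
so $I_0$ decreases strictly with $T$ and with $M^2$. For $G>G_c=4\pi^2/(N_f\Lambda^2)$ the zero field critical temperature $T_0$ is the root of $I_0(0,T_0)=1/G$. For $G\le G_c$ we set $T_0=0$.

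We now state the result of Appendix A. Fix $\mathbf x$, and let $S^\pm(\mathbf y)=\langle\mathbf x+\mathbf y|(D+m)^{-1}|\mathbf x\rangle$ be the exact $2\times2$ propagators of the two chiralities. Put $r=|\mathbf y|$ and $\Gamma_r=\boldsymbol\Gamma\cdot\mathbf y/r$. Let $S_{\alpha\beta}$, with $\alpha,\beta=\pm$, be the matrix elements in an orthonormal eigenbasis of $\Gamma_r$. Then, with $n=1+2mr$,
\begin{equation}
\boxed{\ \Delta(\mathbf x,m)=\frac12\sum_{S=S^\pm}\int d^3y\,\bigg[(n+1)\Big|\frac{S_{++}}n+S_{--}\Big|^2+(n-1)\Big(|S_{+-}|^2+\frac{|S_{-+}|^2}{n^2}\Big)\bigg].\ }\label{sum}
\end{equation}
Unless $\mathbf B$ vanishes identically, it follows that
\begin{equation}
0<\Delta(\mathbf x,m)\le\frac{14}{\pi}\,\frac{b_\infty^2}{m^3}\qquad\text{for all $\mathbf x$ and all $m>0$}.\label{main}
\end{equation}
The upper bound is not optimized and serves to make the frequency sum converge. The lower bound is our main result: {\it for every $M>0$ and $T\ge0$, every nonzero static magnetic field increases the condensate (\ref{cond}) at every point.} This includes points where the field vanishes or reverses direction. The result does not depend on how $I_0$ is regularized. Since $\partial\ln\det/\partial m^2=\frac12\int d^3x\,\Delta$ in three dimensions \cite{fry}, the bound $\det\le1$ is what remains of Eq.~(\ref{main}) after integrating over position and mass.

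The first consequence concerns the dynamical mass. Let $\mathbf B\not\equiv0$ be periodic in three directions, and let a bar denote the average over a cell. Varying the free energy over uniform $\sigma$ gives the gap equation
\begin{equation}
\frac{M-m_c}{G}=M\,[I_0(M,T)+\bar I_B(M,T)].\label{gap}
\end{equation}
The function $(1-m_c/M)/G-I_0(M,T)$ increases strictly for $M>0$. It vanishes at the zero field mass, when that mass is positive, and it equals $\bar I_B>0$ at a positive root of Eq.~(\ref{gap}). Hence {\it every positive root of the gap equation exceeds the zero field mass at the same temperature.}

In an inhomogeneous field the true condensate is not uniform, so for the critical temperature we drop that restriction. Take $m_c=0$. Define $T_c[\mathbf B]$ as the supremum of the temperatures at which $\sigma=0$ is unstable against some static perturbation $\sigma(\mathbf x)$ of compact support. A first order transition could only occur above this temperature, so the following bounds also apply to the actual transition. Appendix B proves that $T_c[0]=T_0$ and that:
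\begin{enumerate}
\item[(i)] For every field, $\sigma=0$ is unstable at all $0<T<T_0$. Thus $T_c[\mathbf B]\ge T_0$.
\item[(ii)] If $G>G_c$ and $\mathbf B\not\equiv0$ is periodic or constant along at least one direction, then $T_c[\mathbf B]>T_0$. A single straight flux tube, however thin or weak, is enough.
\item[(iii)] If $\mathbf B$ is periodic in three directions with mean $\bar{\mathbf B}\ne0$, then for every $G>0$
\begin{equation}
T_c^2[\mathbf B]\ \ge\ \frac{2^{2/3}}{6\pi^2}\,e|\bar{\mathbf B}|\,\exp\Big(-3-\frac{4\pi^2}{Ge|\bar{\mathbf B}|}\Big).\label{tc}
\end{equation}
\end{enumerate}
The singularity of Eq.~(\ref{tc}) at $G=0$ has the form known for a constant field \cite{gms}. No periodic distortion of the field lines, however large, can weaken this bound.

\section{Susceptibilities and Critical Coefficients}
We return to Eq.~(\ref{gap}) for a nonzero periodic field. Let $K(s,\mathbf x)=\tr\langle\mathbf x|e^{-sH}|\mathbf x\rangle$. The standard heat kernel expansion (see Eq.~(3.15) of Ref.~\cite{fry}) gives $\bar K/K_0=1+\frac13\overline{\mathbf b^2}s^2+O(s^3)$. Therefore the condition
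\begin{equation}
\bar K_f(s)\ge K_0(s)\qquad\text{for }0<s\le1/\Lambda^2,\quad f=u,d,\label{hyp}
\end{equation}
holds for any given profile once the cutoff is large enough. For a constant field it holds for every cutoff. We assume Eq.~(\ref{hyp}) in this section only.

Averaging Eq.~(\ref{diff}) of Appendix A and letting $\nu\to\infty$, we find for $\bar I=I_0+\bar I_B$
\begin{equation}
\bar I=\int_0^\infty ds\,\theta(s)\,w(s)\,e^{-sM^2},\qquad w(s)=2\sum_f\big[\bar K_f(s)-K_0(s)\,\mathbf 1_{s<1/\Lambda^2}\big]\ge0 .
\end{equation}
The weight $w$ is bounded and not identically zero. So $\bar I$ is analytic for $T>0$ and $M^2>-\pi^2T^2$, and by Eq.~(\ref{theta}) both $\partial\bar I/\partial M^2$ and $\partial\bar I/\partial T$ are negative.

For $m_c>0$ the gap equation reads $(1-m_c/M)/G=\bar I$. The left side increases with $M$ and the right side decreases, so there is exactly one positive root and it is simple. It is therefore analytic in $T$, and the transition is a crossover.

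For $m_c=0$ let $T_*$ be the root of $\bar I(0,T_*)=1/G$, which exists if $G>G_c$ or $\bar{\mathbf B}\neq0$. Put $t=1-T/T_*$, and let $c_1=-\partial\bar I/\partial M^2$ and $c_2=-T\partial\bar I/\partial T$ at $(0,T_*)$. Both are positive, and near this point
\begin{equation}
m_c/G=M\big[c_1M^2-c_2t+O(M^4+t^2)\big].
\end{equation}
The transition is thus of second order. With $\chi_c=\partial\sigma/\partial m_c$ and $\chi_T=-\partial\sigma/\partial T$, we get for $t\to0^+$
\begin{equation}
\sigma\simeq\sqrt{\frac{c_2t}{c_1}},\qquad\chi_c\simeq\frac1{2Gc_2t},\qquad\chi_T\simeq\frac1{2T_*}\sqrt{\frac{c_2}{c_1t}} .
\end{equation}
Above $T_*$ the chiral susceptibility is finite, $\chi_c\simeq1/(Gc_2|t|)$. For a constant field, $\chi_B=\partial\sigma/\partial(eB)$ obeys $\chi_B/\chi_T=-\partial_{eB}\bar I/\partial_T\bar I$, which has a finite positive limit at $T_*$ by Eq.~(\ref{const}).

Table \ref{tab} lists the coefficients defined by $\sigma\sim t^\alpha$ and $\chi\sim t^{-\gamma}$. They are the Landau values expected in mean field theory. What the argument adds is that no profile obeying Eq.~(\ref{hyp}) can change them or make the transition of Eq.~(\ref{gap}) first order.
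\begin{table}[h]
\caption{Critical coefficients. The entry $\gamma_B$ refers to a constant field.}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
&$\alpha$&$\gamma_c$&$\gamma_T$&$\gamma_B$\\\hline
Fits of Ref.~\cite{shi}&0.45--0.47&1.00--1.04&0.58--0.63&0.42--0.46\\\hline
Exact&1/2&1&1/2&1/2\\\hline
\end{tabular}\label{tab}
\end{table}

\section{Summary and Conclusions}
Magnetic catalysis does not require Landau levels. By the sum rule (\ref{sum}), it holds at every point of every static magnetic field, to all orders in the field and its gradients. In the mean field NJL model with a fixed coupling, no field geometry lowers the critical temperature. Flux tubes, sheets and lattices raise it, and a nonzero mean field breaks chiral symmetry at any coupling. A local reduction of the condensate, such as the one seen in lattice QCD \cite{brandt}, cannot come from quarks of fixed uniform mass moving in the magnetic field alone.

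The scope of the results is as follows. Eq.~(\ref{main}) is an exact property of the Dirac operator, while the NJL results are mean field statements at zero chemical potential. The bounds (i)--(iii) allow a non-uniform condensate, whereas the mass comparison and Section III use a uniform one. We have not proved that the fully self-consistent $\sigma(\mathbf x)$ below $T_c$ exceeds its zero field value pointwise. That would need a version of the sum rule with a position dependent mass.

\appendix
\section{A Sum Rule for the Propagator in an Arbitrary Field}
The method is to contract the continuity equation of the propagator, in which the gauge field does not appear, with a suitable matrix multiplier. The idea of looking for a sum of squares comes from two dimensions, where bosonization relates the question to the sine-Gordon correlation inequalities of Fr\"ohlich and Park \cite{fp}. Those inequalities are not used below. For a matrix $X$ we write $|X|^2=\tr X^\dagger X$, and $\|\cdot\|$ is the $L^2$ norm.

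{\it The propagator near the source.} Put $\mathbf x=0$ and choose the radial gauge
\begin{equation}
\mathbf a(\mathbf y)=-\mathbf y\times\int_0^1t\,\mathbf b(t\mathbf y)\,dt,\qquad\mathbf y\cdot\mathbf a=0,\quad|\mathbf a|\le\tfrac12b_\infty r,\quad|\nabla\cdot\mathbf a|\le\tfrac13r\sup|\nabla\times\mathbf b| .
\end{equation}
Straight Wilson lines from the origin then equal one. For a smooth potential $iD$ and $H$ are essentially self-adjoint on $C_c^\infty$, so their Green functions are the unique solutions that are square integrable at infinity.

Let $Y=e^{-mr}/(4\pi r)$. Since $\mathbf a\cdot\nabla Y=0$, we have $(H+m^2)Y=\delta^3-WY$ with $W=\boldsymbol\Sigma\cdot\mathbf b-\mathbf a^2-i\nabla\cdot\mathbf a$, and $WY\in L^2$. Therefore
\begin{equation}
\langle\mathbf y|(H+m^2)^{-1}|0\rangle=Y+g,\qquad g=(H+m^2)^{-1}WY .
\end{equation}
By elliptic regularity $g$ has two locally square integrable derivatives. It is therefore continuous in $\mathbf y$, and it depends continuously on $m$. The precise meaning of Eq.~(\ref{delta}) is $\Delta=\re\tr g(0)$.

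For either chirality $S=(m-D)(Y+g)=S_0+R$, where
\begin{equation}
S_0=mY+\Big(m+\frac1r\Big)Y\Gamma_r,\qquad R=i\boldsymbol\Gamma\cdot\mathbf a\,Y+(m-D)g .\label{S0}
\end{equation}
The matrix $S$ is smooth away from the origin. The remainder $R$ is in $L^2$, and its gradient is locally in $L^2$, so $R$ is locally in $L^6$ by the Sobolev inequality. Since $\boldsymbol\Gamma$ and $D$ change sign with the chirality,
\begin{equation}
R^++R^-=2mg .\label{Rg}
\end{equation}
The free propagator is diagonal in the eigenbasis of $\Gamma_r$, with
\begin{equation}
(S_0)_{++}=nY/r,\qquad(S_0)_{--}=-Y/r .\label{free}
\end{equation}

{\it The multiplier.} For $\mathbf y\ne0$ the Dirac equation is $\boldsymbol\Gamma\cdot\nabla S=(i\boldsymbol\Gamma\cdot\mathbf a-m)S$. Because $\boldsymbol\Gamma\cdot\mathbf a$ is Hermitian, it implies the matrix identity
\begin{equation}
\partial_j(S^\dagger\Gamma_jS)=-2mS^\dagger S .\label{cont}
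\end{equation}
Let $P_\pm=(1\pm\Gamma_r)/2$ and define
\begin{equation}
J_j=\tr(\mathcal NS^\dagger\Gamma_jS),\qquad\mathcal N=\lambda_+P_++\lambda_-P_-,\qquad\lambda_+=1/n,\quad\lambda_-=n .
\end{equation}
Using $\partial_j\Gamma_r=(\Gamma_j-\Gamma_ry_j/r)/r$, we obtain
\begin{equation}
\nabla\cdot\mathbf J=\sum_{\alpha,\beta}(\alpha\lambda_\beta'-2m\lambda_\beta)|S_{\alpha\beta}|^2+\frac{\lambda_+-\lambda_-}{2r}\sum_\perp\tr(S^\dagger\Gamma_\perp S\Gamma_\perp),\label{div}
\end{equation}
where the last sum runs over two orthonormal directions transverse to $\mathbf y$. The Pauli algebra gives $\sum_\perp\Gamma_\perp S\Gamma_\perp=2\diag(S_{--},S_{++})$. With $n-1=2mr$, the last term of Eq.~(\ref{div}) becomes
\begin{equation}
-4m\,\frac{n+1}n\,\re(S_{++}^*S_{--}) .
\end{equation}
The coefficients in the first sum, for $(\alpha\beta)=(++),(--),(+-),(-+)$, are
\begin{equation}
-2m\frac{n+1}{n^2},\qquad-2m(n+1),\qquad-2m(n-1),\qquad-2m\frac{n-1}{n^2}.
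\end{equation}
The first two combine with the cross term into a perfect square. Hence
\begin{equation}
\nabla\cdot\mathbf J=-2m\,q(S),\label{divq}
\end{equation}
where $q(S)\ge0$ is the square bracket in Eq.~(\ref{sum}).

{\it The boundary terms.} Let $\Phi(r)$ be the outward flux of $\mathbf J$ through the sphere of radius $r$, summed over both chiralities. By Eq.~(\ref{divq}) it is non-increasing, so its limits can be computed along any sequence of radii. The radial current is
\begin{equation}
J_r=\frac{|S_{++}|^2}n-n|S_{--}|^2+n|S_{+-}|^2-\frac{|S_{-+}|^2}n .
\end{equation}
Since $|J_r|\le n|S|^2$, the integral $\int^\infty|\Phi|\,dr/n$ converges. But $\int^\infty dr/n$ diverges, so $\Phi(\infty)=0$.

Near the origin insert $S=S_0+R$. The terms without $R$ cancel by Eq.~(\ref{free}), leaving
\begin{equation}
J_r=\frac{2Y}r\re\tr R+E,\qquad|E|\le4mY|R|+n|R|^2 .\label{Jr}
\end{equation}
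As $R\in L^6$ locally, H\"older's inequality gives $\int_{r<\epsilon}|E|\,d^3y=O(\epsilon^{3/2})$. The surface integral of $|E|$, summed over chiralities, therefore tends to zero along some sequence $r\to0$. By Eq.~(\ref{Rg}), the first term contributes $4me^{-mr}$ times the spherical mean of $\re\tr g$. Hence $\Phi(0^+)=4m\Delta$. Integrating Eq.~(\ref{divq}) gives $4m\Delta=2m\sum_\pm\int q(S^\pm)\,d^3y$, which is Eq.~(\ref{sum}).

{\it Strict positivity.} Suppose $\Delta=0$ for one $\mathbf x$ and one $m$. Then $q(S)=0$ everywhere, and Eq.~(\ref{free}) shows that $S=\phi S_0$ for $\mathbf y\neq0$, with a smooth scalar function $\phi$. The Dirac equation becomes $\boldsymbol\Gamma\cdot(\nabla\phi-i\mathbf a\phi)S_0=0$. Since $S_0$ is invertible and the $\Gamma_j$ are linearly independent, $\nabla\phi=i\mathbf a\phi$. So $|\phi|$ is constant, and it is nonzero because $S\neq0$. Taking the curl gives $\mathbf b\phi=0$, and thus $\mathbf b\equiv0$.

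{\it The upper bound.} The remainder obeys $(D+m)R=i\boldsymbol\Gamma\cdot\mathbf aS_0$. Let $v=\min(e^{mr/2},L)$, so that $|\nabla v|\le mv/2$. Because $D$ is anti-Hermitian,
\begin{equation}
m\|vR\|^2=\re\langle vR,(D+m)vR\rangle\le\|vR\|\,\big\|v|\mathbf a|S_0\big\|+\tfrac m2\|vR\|^2 .
\end{equation}
Letting $L\to\infty$ gives
\begin{equation}
\|e^{mr/2}R\|^2\le\frac4{m^2}\,\frac{b_\infty^2}{8\pi}\int_0^\infty(1+2mr+2m^2r^2)e^{-mr}dr=\frac{7b_\infty^2}{2\pi m^3}.\label{weight}
\end{equation}
By Eq.~(\ref{free}), $q(S)=q(R)\le2(n+1)|R|^2\le4e^{mr}|R|^2$. This completes the proof of Eq.~(\ref{main}).

{\it A check.} In a weak constant field, to first order, $R^\pm=e^{-mr}(\boldsymbol\Sigma\cdot\mathbf b\pm\mathbf b\cdot\mathbf y/r)/(8\pi)$. After the angular integration, with $u=2mr$, Eq.~(\ref{sum}) gives
\begin{equation}
\Delta\simeq\frac{b^2}{192\pi m^3}\int_0^\infty u^2\Big[u+\frac{3u+4}{(1+u)^2}\Big]e^{-u}du=\frac{(6+2)\,b^2}{192\pi m^3}=\frac{b^2}{24\pi m^3}.
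\end{equation}
This agrees with the expansion of Eq.~(\ref{const}).

{\it Comparison with proper time.} The difference of two resolvents has a continuous kernel, so
\begin{equation}
\Delta(\mathbf x,m)-\Delta(\mathbf x,\nu)=\int_0^\infty ds\,\big(e^{-sm^2}-e^{-s\nu^2}\big)\big[K(s,\mathbf x)-K_0(s)\big].\label{diff}
\end{equation}
If $K\ge K_0$ held in general, as it does for a constant field, $\Delta$ would never increase with $m$. We show that it can increase.

Take $\mathbf a=\varepsilon\nabla\times\mathbf C$ with $\mathbf C=c(r)\,\mathbf e_3\times\mathbf y$, where $c\not\equiv0$ is smooth with compact support in $r>0$. Then $\nabla\cdot\mathbf C=\mathbf y\cdot\mathbf C=0$. Since $\mathbf a$ vanishes near the origin, $m\Delta(0,m)=\frac12\sum_\pm\re\tr R^\pm(0)$ holds in this gauge. At fixed $m$ the Born series in $V=i\boldsymbol\Gamma\cdot\mathbf a$ converges for small $\varepsilon$, and its first order term is traceless at the origin.

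In the second order term $S_0VS_0VS_0$, the chirality sum keeps the contributions with an odd number of scalar factors $mY$. Now
\begin{equation}
S_0=S_*+\frac m{4\pi r}-\frac{m^2}{4\pi}-\frac{m^2}{8\pi}\Gamma_r+O(m^3),\qquad S_*=\frac{\Gamma_r}{4\pi r^2}.
\end{equation}
So the $m^2$ term has one constant factor $-m^2/4\pi$ and two factors $S_*$, and we may take $\boldsymbol\Gamma=\boldsymbol\Sigma$ in it. The convolution of $S_*$ with $V$ is $\varepsilon\boldsymbol\Sigma\cdot\mathbf C$. This vanishes at the origin, so the term with the constant in the middle is zero. The other two terms are complex conjugates, and each is $-m^2/4\pi$ times
\begin{equation}
\varepsilon\int d^3y\,\tr\big[S_*(-\mathbf y)V\,\boldsymbol\Sigma\cdot\mathbf C\big]=\varepsilon^2\int d^3y\,\frac{\mathbf y\cdot[(\nabla\times\mathbf C)\times\mathbf C]}{2\pi r^3}=-\varepsilon^2\int d^3y\,\frac{\mathbf C^2}{2\pi r^3}.
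\end{equation}
The last step uses $(\nabla\times\mathbf C)\times\mathbf C=(\mathbf C\cdot\nabla)\mathbf C-\frac12\nabla\mathbf C^2$ and an integration by parts. The $\varepsilon^2$ coefficient of $\Delta(0,m)$ thus has the positive slope $\int d^3y\,\mathbf C^2/(4\pi^2r^3)$ at $m=0$. Fixing small $m<\nu$ and then small $\varepsilon$, we get $\Delta(0,m)<\Delta(0,\nu)$. By Eq.~(\ref{diff}), $K(s,0)<K_0(s)$ for some $s$.

\section{Deduction of the Bounds on the Critical Temperature}
Here $m_c=0$, $T>0$, and $\sigma(\mathbf x)$ is static and real. As in Section II, the free energy per color is the zero field functional with the cutoff, plus the uncut change of the quark loop caused by the field. We write its quadratic part as $\frac12\mathcal Q[\sigma]$, with $\mathcal Q=\mathcal Q_0+\mathcal Q_B$. The letter $C$ denotes numerical constants.

{\it The zero field part.} With the usual Dirac matrices $\boldsymbol\alpha$ and $\beta$,
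\begin{equation}
F_0[\sigma]=\int d^3x\,\frac{\sigma^2}{2G}+\frac{N_f}2\int_{1/\Lambda^2}^\infty\frac{ds}s\,\theta(s)\Tr e^{-s(-\nabla^2+\sigma^2+i\beta\boldsymbol\alpha\cdot\nabla\sigma)} .
\end{equation}
In a periodic box, Jensen's inequality in the plane wave basis bounds the trace from below by $e^{-s\overline{\sigma^2}}\Tr e^{s\nabla^2}$, with equality for constant $\sigma$. So the zero field minimum is attained by a uniform $\sigma$, and the transition is at $T_0$ even when non-uniform $\sigma$ is allowed. Expanding to second order gives
\begin{equation}
\mathcal Q_0=\int\frac{d^3k}{(2\pi)^3}|\tilde\sigma(\mathbf k)|^2\Big[\frac1G-I_0(0,T)+N_fk^2\int_{1/\Lambda^2}^\infty ds\,s\,\theta K_0\int_0^1d\xi\,e^{-s\xi(1-\xi)k^2}\Big].\label{Q0}
\end{equation}
The coefficient of $k^2$ is positive and is largest at $k=0$, where it is finite. In particular $T_c[0]=T_0$.

{\it The field dependent part.} The massless Euclidean propagator is anti-Hermitian, so the kernel of the quark loop is its squared norm. At frequency $\omega_l$ this equals $|S^+|^2+|S^-|^2$ with $m=|\omega_l|$. Therefore
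\begin{equation}
\mathcal Q_B=-T\sum_{f,l}\int d^3x\,d^3x'\,\kappa_{fl}(\mathbf x,\mathbf x')\sigma(\mathbf x)\sigma(\mathbf x'),\qquad\kappa=|S^+|^2+|S^-|^2-2|S_0|^2,
\end{equation}
where the propagators run from $\mathbf x$ to $\mathbf x'$. The kernel $\kappa$ is symmetric because the two chiral resolvents are adjoint to each other. It is integrable in $\mathbf x'$, since locally $S_0\in L^{6/5}$ and $R\in L^6$.

Integrate the trace of Eq.~(\ref{cont}) over $r>\epsilon$ and subtract the same identity for $S_0$. The surface term has the form (\ref{Jr}) again, with the same leading term and the same bound on the remainder. Its limit is thus $4m\Delta$, and
\begin{equation}
\int d^3x'\,\kappa(\mathbf x,\mathbf x')=2\Delta(\mathbf x,m).
\end{equation}
By symmetry of $\kappa$, this allows us to write
\begin{equation}
\mathcal Q_B=-\int d^3x\,I_B(\mathbf x;0,T)\,\sigma^2+\frac T2\sum_{f,l}\int d^3x\,d^3x'\,\kappa_{fl}\,[\sigma(\mathbf x)-\sigma(\mathbf x')]^2 .\label{QB}
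\end{equation}
Eq.~(\ref{weight}) and $\|r^2S_0\|=Cm^{-3/2}$ give, uniformly in $\mathbf x$,
\begin{equation}
\int d^3x'\,|\mathbf x-\mathbf x'|^2|\kappa|\le\sum_\pm\big(2\|r^2S_0\|\,\|R^\pm\|+\|rR^\pm\|^2\big)\le C\Big(\frac{b_\infty}{m^3}+\frac{b_\infty^2}{m^5}\Big),
\end{equation}
which is summable over frequencies. We also use the pointwise Sobolev inequality \cite{hajlasz}: if $\sigma,\nabla\sigma\in L^2(\mathbb R^3)$, there is a function $\ell\ge0$ with $\|\ell\|\le C\|\nabla\sigma\|$ such that $|\sigma(\mathbf x)-\sigma(\mathbf x')|\le|\mathbf x-\mathbf x'|\,[\ell(\mathbf x)+\ell(\mathbf x')]$ almost everywhere. The last term of Eq.~(\ref{QB}) is then bounded by a multiple of $\|\nabla\sigma\|^2$. Adding Eq.~(\ref{Q0}),
\begin{equation}
\mathcal Q[\sigma]\le\int d^3x\,\Big\{Z|\nabla\sigma|^2+\Big[\frac1G-I_0(0,T)-I_B(\mathbf x;0,T)\Big]\sigma^2\Big\}.\label{schr}
\end{equation}
Here $Z$ depends only on $T$, $\Lambda$ and $\sup|e\mathbf B|$, and it is bounded when $T$ is bounded away from zero. By Eq.~(\ref{main}), the field enters Eq.~(\ref{schr}) as a potential that is attractive everywhere.

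{\it Proof of (i).} For $T<T_0$ the square bracket in Eq.~(\ref{schr}) is at most $1/G-I_0<0$. Any sufficiently wide bump $\sigma$, centered anywhere, gives $\mathcal Q<0$.

{\it Proof of (ii).} We use the familiar fact that an attractive potential in two dimensions always binds \cite{simon}. Let the field be periodic in $x_3$, let $\rho$ be the distance from the $x_3$ axis, and fix $\rho_0>0$. By Eq.~(\ref{main}), continuity in $m$ and dominated convergence, the average over $x_3$ of $\int_{\rho<\rho_0}d^2x\,I_B$ exceeds some $\delta>0$ for all $T$ near $T_0$. Take $\sigma=1$ for $\rho<\rho_0$, $\sigma=\ln(L/\rho)/\ln(L/\rho_0)$ for $\rho_0<\rho<L$, and $\sigma=0$ beyond. For such $T\ge T_0$, the right side of Eq.~(\ref{schr}) per unit length is at most
\begin{equation}
\frac{2\pi Z}{\ln(L/\rho_0)}+\pi L^2\Big[\frac1G-I_0(0,T)\Big]-\delta .
\end{equation}
Choose $L$ so that the first term is below $\delta/3$, and then $T>T_0$ so that the second is below $\delta/3$. Cutting $\sigma$ off after many periods in $x_3$ costs a bounded amount, while the gain grows with the length. Hence $\mathcal Q<0$ at some $T>T_0$.

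{\it Proof of (iii).} We first show that, for each flavor,
\begin{equation}
\bar K(s)\ge\frac{|\bar{\mathbf b}|}{4\pi^{3/2}\sqrt s}.\label{anom}
\end{equation}
This step is the known topological protection of the lowest Landau level \cite{ac,mz}, written for a field of varying direction. Let $\mathbf a_p$ be a periodic potential for $\mathbf b-\bar{\mathbf b}$, and put $U=-\boldsymbol\Sigma\cdot\mathbf a_p$ and $h=\boldsymbol\Sigma\cdot(-i\nabla-\frac12\bar{\mathbf b}\times\mathbf x)+\eta U$ for $0\le\eta\le1$. Let $\mathbf e=\bar{\mathbf b}/|\bar{\mathbf b}|$ and $\Sigma_e=\boldsymbol\Sigma\cdot\mathbf e$. The trace per unit volume $\mathcal T$ is cyclic on the operators below, because they commute with the magnetic translations of the lattice. Duhamel's formula gives
\begin{equation}
\frac{\partial}{\partial\eta}\mathcal T\big(\Sigma_ee^{-sh^2}\big)=-\int_0^sdu\,\mathcal T\big(Ue^{-(s-u)h^2}\{h,\Sigma_e\}e^{-uh^2}\big)=\frac{\partial}{\partial k}\mathcal T\big(Ue^{-s(h+k\Sigma_e)^2}\big)\Big|_{k=0}.
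\end{equation}
The last expression vanishes, since $h+k\Sigma_e=e^{-ik\mathbf e\cdot\mathbf x}he^{ik\mathbf e\cdot\mathbf x}$ and this conjugation leaves the diagonal of a kernel unchanged. So $\mathcal T(\Sigma_ee^{-sH})$ equals its constant field value $|\bar{\mathbf b}|sK_0(s)$. As $\Sigma_e\le1$, Eq.~(\ref{anom}) follows.

Now average Eq.~(\ref{diff}) with $\nu=\sqrt{|\bar{\mathbf b}|/2}$ and $m<\nu$. The sum rule gives $\bar\Delta(\nu)\ge0$, and this is what removes all dependence on the profile:
\begin{equation}
\bar\Delta(m)\ge\frac{\nu^2}{2\pi}\Big(\frac1m-\frac1\nu\Big)-\frac{\nu-m}{2\pi}=\frac{(\nu-m)^2}{2\pi m}.
\end{equation}
For $m\ge\nu$ we use $\bar\Delta\ge0$. The resulting lower bound $(\nu-m)_+^2/(2\pi m)$ is non-increasing in $m$, so the frequency sum is bounded below by an integral,
\begin{equation}
\bar I_B(0,T)\ge\frac1{\pi^2}\sum_f\int_{\pi T}^\infty\frac{(\nu_f-\omega)_+^2}{\omega}\,d\omega\ge\sum_f\frac{|\bar{\mathbf b}_f|}{4\pi^2}\Big(\ln\frac{|\bar{\mathbf b}_f|}{2\pi^2T^2}-3\Big).
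\end{equation}
With $|q_u|=2/3$ and $|q_d|=1/3$, the right side is at least $1/G$ whenever $T^2$ does not exceed the right side of Eq.~(\ref{tc}). Since $I_0>0$, the square bracket in Eq.~(\ref{schr}) then has a negative mean. Take $\sigma=1$ on a large block of cells and let it fall to zero in one boundary layer. The volume term dominates and $\mathcal Q<0$, which proves Eq.~(\ref{tc}).

\end{document}
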